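\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{CP}}
\newcommand{\bR}{\mathbf R}
\newcommand{\ii}{\sqrt{-1}\,}

\begin{document}

\title[The first Betti number of generic coverings]
{On the First Betti Number of Generic Coverings of the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the first Betti number of a generic $N$-sheeted algebraic
covering of the projective plane is less than $2N^2$, whatever the degree of
the branch curve. The order of growth is optimal. The bound holds for every
smooth finite covering with doubly transitive monodromy of a projective space
of dimension at least two. It has analogues over simple abelian varieties and
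over varieties of Picard number one. It is deduced from a sharp inequality
between the first Betti numbers and the Chern numbers of a covering of an
arbitrary projective surface. In contrast to the algebraic case, the first
Betti number of four-sheeted symplectic generic coverings (with negative nodes
allowed) is unbounded.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a {\it covering} we mean a finite surjective morphism $f:X\to Y$ of degree
$N\geq 2$ between smooth connected complex projective varieties. Its Jacobian
determinant defines the {\it ramification divisor} $R\sim K_X-f^*K_Y$, and
$B=f_*R$ is the {\it branch divisor}. The group $\pi_1(Y\setminus B)$ acts on a
fibre through a transitive subgroup $G$ of the symmetric group $\Sigma_N$,
called the {\it monodromy group}. We say that $f$ is {\it doubly transitive} if
$G$ is transitive on ordered pairs of distinct sheets. Equivalently,
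$X\times_YX$ has exactly one irreducible component besides the diagonal.

A covering of $\PP^2$ is called {\it generic} if
\begin{itemize}
\item[($i$)] at each point of $R$ it has one of the local forms $(x^2,y)$ and
$(x^3-xy,y)$;
\item[($ii$)] $B$ is a reduced curve whose singular points are nodes and
ordinary cusps.
\end{itemize}
The monodromy group of a generic covering is generated by transpositions.
Hence it is $\Sigma_N$, and the covering is doubly transitive. Every smooth
projective surface is a generic covering of the plane. Auroux \cite{Au} proved
the corresponding statement for symplectic $4$-manifolds (see also \cite{AK}).

For coverings of a curve, the Riemann--Hurwitz formula makes $b_1(X)$ grow
linearly with $\deg B$. For coverings of the plane there is no such formula.
The problem of finding $b_1$ has been studied mainly for cyclic coverings,
where the answer is given by the Alexander polynomial of the branch curve
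(\cite{Za}, \cite{Li}). Greuel and Kulikov \cite{GK} extended this theory to
Hurwitz curves, and showed that resolutions of six-sheeted symplectic cyclic
coverings can have any first Betti number (see also \cite{Ku2}).

Less is known about generic coverings. By Lazarsfeld's theorem \cite{La}, a
covering of $\PP^n$ has $b_1=0$ if $N\leq n$. For the plane this concerns only
double coverings. If $f$ is a linear projection of an embedded surface, then
$\deg B\leq N(N-1)$, and the genus of a hyperplane section gives
$b_1(X)\leq (N-1)(N-2)$. In general, however, the number of sheets does not
bound the degree of $B$. For instance, the equation
$z^N+a_2z^{N-2}+\dots+a_N=0$, where $a_j$ is a general form of degree $jk$,
gives a covering with $\deg B=kN(N-1)$. Thus for fixed $N$ the sectional genus
and the second Betti number of $X$ are unbounded. As far as we know, no bound
for $b_1(X)$ in terms of $N$ was available, even for $N=3$.

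Our main result gives such a bound.

\begin{thm}\label{main}
Let $f:X\to\PP^n$, $n\geq2$, be a doubly transitive covering of degree $N$, for
example a generic covering of the plane. Then
$$b_1(X)<(N-1)(2N+1).$$
\end{thm}

Nothing is assumed here about the degree of $B$, its singularities or the
ramification indices. For each $N$ there is a generic covering of the plane with
$b_1(X)=(N-1)(N-2)$ (Example \ref{dual}). So the bound is asymptotically optimal
up to a factor of two, which we have not been able to remove. Double
transitivity cannot be replaced by primitivity (Example \ref{sym}).

Theorem \ref{main} follows from an inequality which is sharp and holds over any
surface. For a covering of surfaces put
\begin{equation}\label{tau}
\tau=\tau(f)=e(X)-Ne(Y)-K_Y\cdot B,
\end{equation}
where $e$ is the topological Euler characteristic. In terms of total Chern
classes,
\begin{equation}\label{chern}
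c(T_X)\,c(f^*T_Y)^{-1}=1-R+\tau .
\end{equation}

\begin{thm}\label{ineq}
Let $f:X\to Y$ be a doubly transitive covering of surfaces of degree $N$ such
that $B^2>0$. Then
$$\bigl(b_1(X)-b_1(Y)+N-1\bigr)\,\tau\leq B^2 .$$
\end{thm}

Equality holds for the coverings branched along the duals of smooth plane
curves, for projections of smooth surfaces in $\PP^3$, and for general abelian
surfaces of type $(1,3)$ (Examples \ref{dual} and \ref{equal}).

Theorem \ref{ineq} gives boundedness over other bases as well.

\begin{thm}\label{bases}
Let $f:X\to Y$ be a doubly transitive covering of degree $N$, where
$\dim Y\geq2$.
\begin{itemize}
\item[($i$)] If $Y$ is a simple abelian variety, then
$$b_1(X)-b_1(Y)\leq(N-1)(2N+1).$$
\item[($ii$)] If $Y$ has Picard number one, then $b_1(X)$ is bounded by a
constant depending only on $Y$ and $N$. Moreover, the inequality in $(i)$ holds
as soon as the degree of $B$ exceeds a constant depending only on $Y$ and $N$.
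\end{itemize}
\end{thm}

We note three consequences of Theorems \ref{main} and \ref{ineq}.

\begin{cor}\label{generic}
Let $f:X\to\PP^2$ be a generic covering of degree $N$ whose branch curve has
degree $m$, $\nu$ nodes and $\kappa$ cusps. Then
$$b_1(X)\leq \frac{m^2}{m^2-2\nu-3\kappa}-N+1 .$$
In particular, $b_1(X)=0$ if $2\nu+3\kappa<\frac{N}{N+1}\,m^2$.
\end{cor}

\begin{cor}\label{triple}
The irregularity of any smooth triple covering of $\PP^2$ is at most $6$.
\end{cor}

\begin{cor}\label{embedded}
A smooth projective surface $X\subset\PP^M$ of degree $N\geq2$ and sectional
genus $g$ satisfies
$$\bigl(b_1(X)+N-1\bigr)\bigl(e(X)+3N+6g-6\bigr)\leq4(N+g-1)^2 .$$
\end{cor}

These restrictions do not extend to the symplectic coverings of \cite{Au}, whose
branch curves may have negative nodes. For every $g\geq1$ there is a
four-sheeted symplectic generic covering of the plane with $b_1=2g$
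(Proposition \ref{sympl}).

The proof of Theorem \ref{ineq} takes place on the Galois closure of $f$. There
we form two $N\times N$ matrices of $(1,1)$-classes, one from the curves along
which two sheets meet and the other from the holomorphic $1$-forms of $X$. The
matrices are orthogonal to each other, and we apply the Hodge index theorem to
them.

Several ingredients come from earlier work. The Hodge index theorem was applied
to fibre products of generic coverings by Kulikov \cite{Ku} in his work on
Chisini's conjecture, where the number $\tau$ appears as a self-intersection
number. Nemirovski \cite{Ne} combined Kulikov's inequality with the
Bogomolov--Miyaoka--Yau inequality, and section \ref{s3} follows the same idea.
Lemma \ref{segre} is a version of the classical multiple point formulas. The
matrix of $1$-forms is modelled on the $H^1\otimes H^1$ part of the diagonal of
a curve, familiar from the Castelnuovo--Severi inequality. The new step is Lemma
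\ref{theta}, which brings the first Betti number into the calculation.

Section \ref{s1} contains the intersection numbers on the Galois closure, and
section \ref{s2} the proof of Theorem \ref{ineq}. Theorems \ref{main} and
\ref{bases} and the corollaries are proved in section \ref{s3}. Sections
\ref{s4} and \ref{s5} contain the algebraic and the symplectic examples.

\section{Intersection numbers on the Galois closure}\label{s1}

In this section $f:X\to Y$ is any covering of surfaces of degree $N$. Put
$F=X\times_YX$ and identify the diagonal $\Delta\subset F$ with $X$. The scheme
$F$ is finite and flat over $X$, and it is generically \'etale over $X$. Hence
it is reduced and of pure dimension two. We use Segre classes as defined in
\cite[Chapter 4]{Fu}.

\begin{lem}\label{segre}
The Segre class of the diagonal in $F$ is
$$s(\Delta,F)=c(f^*T_Y)\,c(T_X)^{-1}\cap[X].$$
Its one-dimensional part is $R$, and its zero-dimensional part has degree
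$R^2-\tau$.
\end{lem}

\begin{proof}
Let $C$ be the subscheme of the total space of $T_X$ given by $df(v)=0$. The
differential $df$ is invertible outside $R$. It vanishes at only finitely many
points, since a curve along which it vanished would be contracted by $f$.
Therefore $\dim C=2$.

We claim that $C$ is the normal cone of $\Delta$ in $F$. In local coordinates,
$F$ is given by $f(x+h)=f(x)$ and $\Delta$ by $h=0$. Consider the space $M$
given in the variables $(x,h,s)$ by the two holomorphic equations
$$s^{-1}\bigl(f(x+sh)-f(x)\bigr)=0 .$$
Its fibres over $s\neq0$ are locally isomorphic to $F$, and its fibre over $s=0$
is $C$. All fibres have dimension two. So $M$ is a complete intersection on
which $s$ is not a zero divisor. Thus $M$ is the deformation to the normal cone,
and the claim follows.

Let $\rho:P(T_X\oplus1)\to X$ be the projection and $\xi=c_1(\mathcal O(1))$.
The projective completion $P(C\oplus1)$ has the expected dimension two and is
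the zero scheme of a section of $\rho^*f^*T_Y\otimes\mathcal O(1)$. Hence
$$s(\Delta,F)=\rho_*\Bigl(\sum_{k\geq0}\xi^k\,
\bigl(\xi^2+\xi\,\rho^*f^*c_1(Y)+\rho^*f^*c_2(Y)\bigr)\Bigr).$$
Since $\rho_*1=\rho_*\xi=0$ and $\sum_{k\geq0}\rho_*\xi^{k+2}=c(T_X)^{-1}$, this
is the stated formula. The last assertion follows by inverting (\ref{chern}).
\end{proof}

Let $Z$ be a smooth projective model of the Galois closure of
$\mathbb C(X)$ over $\mathbb C(Y)$. By equivariant resolution of singularities
and of ideals, we can choose $Z$ with the following properties.
\begin{itemize}
\item The group $G$ acts on $Z$, and the natural map $\pi:Z\to Y$ is a morphism.
\item The $N$ conjugate maps $p_1,\dots,p_N:Z\to X$ are morphisms. They satisfy
$f\circ p_i=\pi$, and $G$ permutes them as it permutes the sheets.
\item For $i\neq j$ the scheme-theoretic preimage
$$D_{ij}=D_{ji}=(p_i,p_j)^{-1}(\Delta)$$
is an effective divisor, possibly zero.
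\end{itemize}

For $a,a'\in H^2(Z,\mathbb C)$ we use the normalized intersection number
$$(a,a')=\frac1{|G|}\int_Za\,a' .$$
Then $(\pi^*a,\pi^*a')=a\cdot a'$ for classes on $Y$, and
$(p_i^*a,p_i^*a')=a\cdot a'/N$ for classes on $X$. The Gysin homomorphism of $f$
is denoted by $f_*$.

\begin{lem}\label{numbers}
For each $i$ we have
\begin{itemize}
\item[($i$)] $\sum_{j\neq i}(D_{ij},p_i^*a)=R\cdot a/N$ for all
$a\in H^2(X,\mathbb C)$;
\item[($ii$)] $\sum_{j\neq i}(D_{ij},D_{ij})=(\tau-R^2)/N$.
\end{itemize}
Moreover,
\begin{itemize}
\item[($iii$)] $\sum_{j=1}^Np_j^*a=\pi^*f_*a$ for all $a\in H^*(X,\mathbb C)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $i$. Map the disjoint union of $N$ copies of $Z$ to $F$, using $(p_i,p_j)$
on the $j$-th copy. Let $(x,x')$ be a general point of any component of $F$.
There are $|G|/N$ points $z$ with $p_i(z)=x$, and for each of them there is
exactly one $j$ with $p_j(z)=x'$. So our map has degree $|G|/N$ over every
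component of $F$.

The preimage of $\Delta$ is all of $Z$ in the $i$-th copy and $D_{ij}$ in the
$j$-th copy for $j\neq i$. Segre classes are additive over the components of the
ambient scheme, and under proper push-forward they are multiplied by the degree
\cite[Lemma 4.2 and Proposition 4.2]{Fu}. Therefore
$$\frac{|G|}{N}\,s(\Delta,F)=
p_{i*}\Bigl([Z]+\sum_{j\neq i}\bigl(D_{ij}-D_{ij}^2\bigr)\Bigr).$$
Now ($i$) and ($ii$) follow from Lemma \ref{segre} and the projection formula.

The homomorphism $\pi^*f_*$ is induced by the cycle $[Z\times_YX]$ in
$Z\times X$. This cycle is the sum of the graphs of $p_1,\dots,p_N$, which
proves ($iii$).
\end{proof}

\section{The Hodge index theorem for matrices of classes}\label{s2}

We keep the notation of section \ref{s1}. Assume now that $f$ is doubly
transitive and that
$$\beta=B^2>0 .$$
Put $H=\pi^*B$, so that $(H,H)=\beta$. By the Hodge index theorem, the symmetric
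bilinear form
\begin{equation}\label{form}
\langle a,a'\rangle=\frac{(a,H)(a',H)}{\beta}-(a,a')
\end{equation}
is positive semidefinite on $H^{1,1}(Z,\mathbb R)$, and $H$ lies in its kernel.

We extend both forms to $N\times N$ matrices with entries in
$H^{1,1}(Z,\mathbb R)$ by summing over the entries:
$$(U,V)=\sum_{i,j}(U_{ij},V_{ij}),\qquad
\langle U,V\rangle=\sum_{i,j}\langle U_{ij},V_{ij}\rangle .$$
The second form is again positive semidefinite.

Call a matrix $U$ {\it balanced of weight} $u$ if
$$(U_{ii},H)=\frac uN\quad\text{for all } i,\qquad
(U_{ij},H)=-\frac u{N(N-1)}\quad\text{for all } i\neq j .$$
Since $\frac1N+\frac1{N(N-1)}=\frac1{N-1}$, balanced matrices $U$ and $V$ of
weights $u$ and $v$ satisfy
\begin{equation}\label{bal}
\langle U,V\rangle=\frac{uv}{(N-1)\beta}-(U,V).
\end{equation}

The first matrix records the ramification. Put $R_i=p_i^*R$ and define $\bR$ by
$$\bR_{ii}=R_i,\qquad \bR_{ij}=-D_{ij}\quad(i\neq j).$$

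\begin{lem}\label{ram}
The matrix $\bR$ is balanced of weight $\beta$, and $(\bR,\bR)=\tau$.
\end{lem}

\begin{proof}
We have $H=p_i^*f^*B$ and $R\cdot f^*B=\beta$. So $(R_i,H)=\beta/N$, and Lemma
\ref{numbers}($i$) gives $\sum_{j\neq i}(D_{ij},H)=\beta/N$. By double
transitivity, all the numbers $(D_{ij},H)$ are equal. This proves the first
assertion. By Lemma \ref{numbers}($ii$),
$$(\bR,\bR)=R^2+(\tau-R^2)=\tau .\qedhere$$
\end{proof}

The second matrix is built from $1$-forms. Let $W$ be the kernel of
$f_*:H^{1,0}(X)\to H^{1,0}(Y)$ and let $r=\dim W$. Since $f_*f^*=N$, the map
$f_*$ is surjective. Hence
$$b:=b_1(X)-b_1(Y)=2r .$$

The Hermitian form $\ii\omega\,\overline{\omega'}\cdot f^*B$ is positive
definite on $W$. Indeed, for $\omega\neq0$ the class $\ii\omega\,\bar\omega$ is
represented by a non-zero semipositive form. So it is non-zero and has
non-negative degree on the effective divisor $f^*B$. Its square is zero, while
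$(f^*B)^2>0$. By the Hodge index theorem, it cannot be orthogonal to $f^*B$.

Choose an orthonormal basis $\omega^1,\dots,\omega^r$ of $W$ and write
$\omega^k_i=p_i^*\omega^k$. Put
$$A_{ij}=\ii\sum_{k=1}^r\omega_i^k\,\bar\omega_j^k,\qquad
\Theta_{ij}=A_{ij}+A_{ji}.$$
Since $\overline{A_{ij}}=A_{ji}$, the entries of $\Theta$ belong to
$H^{1,1}(Z,\mathbb R)$.

\begin{lem}\label{theta}
The matrix $\Theta$ has the following properties:
\begin{itemize}
\item[($i$)] it is balanced of weight $b$;
\item[($ii$)] $(\bR,\Theta)=0$;
\item[($iii$)] $(\Theta,\Theta)\geq-b/\beta$.
\end{itemize}
\end{lem}

\begin{proof}
($i$) We have $\Theta_{ii}=p_i^*\theta$, where
$\theta=2\ii\sum_k\omega^k\bar\omega^k$. By the choice of the basis,
$\theta\cdot f^*B=2r$, and so $(\Theta_{ii},H)=b/N$. Since $f_*\omega^k=0$, Lemma
\ref{numbers}($iii$) gives $\sum_j\omega_j^k=0$. Hence $\sum_j\Theta_{ij}=0$.
By double transitivity, the numbers $(\Theta_{ij},H)$ with $i\neq j$ are all
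equal, and ($i$) follows.

($ii$) The maps $p_i$ and $p_j$ coincide on every irreducible component of
$D_{ij}$. Therefore $(D_{ij},\Theta_{ij})=(D_{ij},\Theta_{ii})$. By Lemma
\ref{numbers}($i$),
$$\sum_{j\neq i}(D_{ij},\Theta_{ij})=\sum_{j\neq i}(D_{ij},p_i^*\theta)
=\frac{R\cdot\theta}N=(R_i,\Theta_{ii}).$$
Summing over $i$, we obtain ($ii$).

($iii$) Consider the following classes on $Y$:
$$\gamma_{kl}=f_*\bigl(\ii\omega^k\bar\omega^l\bigr)\in H^{1,1}(Y),\qquad
\sigma_{kl}=f_*\bigl(\omega^k\omega^l\bigr)\in H^{2,0}(Y).$$
Note that $\gamma_{lk}=\overline{\gamma_{kl}}$. Since classes of degree one
anticommute, we have
\begin{align*}
A_{ij}A_{ji}&=-\sum_{k,l}\bigl(\ii\omega_i^k\bar\omega_i^l\bigr)
\bigl(\ii\omega_j^l\bar\omega_j^k\bigr),\\
A_{ij}A_{ij}&=\sum_{k,l}\bigl(\omega_i^k\omega_i^l\bigr)
\bigl(\bar\omega_j^k\bar\omega_j^l\bigr).
\end{align*}
In each term the first factor depends only on $i$ and the second only on $j$.
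Summing over all $i$ and $j$ and using Lemma \ref{numbers}($iii$), we get
\begin{align*}
(\Theta,\Theta)&=2\sum_{i,j}(A_{ij},A_{ij})+2\sum_{i,j}(A_{ij},A_{ji})\\
&=2\sum_{k,l}\sigma_{kl}\cdot\overline{\sigma_{kl}}
-2\sum_{k,l}\gamma_{kl}\cdot\overline{\gamma_{kl}} .
\end{align*}
The first sum is non-negative, because the $\sigma_{kl}$ are classes of
holomorphic $2$-forms. For the second sum, orthonormality gives
$\gamma_{kl}\cdot B=\delta_{kl}$. The Hodge index theorem on $Y$, applied to the
real and imaginary parts of $\gamma_{kl}$, yields
$$\gamma_{kl}\cdot\overline{\gamma_{kl}}\leq
\frac{|\gamma_{kl}\cdot B|^2}{\beta}=\frac{\delta_{kl}}\beta .$$
Hence $(\Theta,\Theta)\geq-2r/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
By (\ref{bal}) and Lemmas \ref{ram} and \ref{theta},
\begin{gather*}
\langle\bR,\bR\rangle=\frac{\beta-(N-1)\tau}{N-1},\qquad
\langle\bR,\Theta\rangle=\frac b{N-1},\\
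\langle\Theta,\Theta\rangle\leq\frac{b\,(b+N-1)}{(N-1)\beta}.
\end{gather*}
If $b=0$, then the theorem is the inequality $\langle\bR,\bR\rangle\geq0$.
If $b>0$, then the Cauchy--Schwarz inequality
$\langle\bR,\Theta\rangle^2\leq\langle\bR,\bR\rangle\langle\Theta,\Theta\rangle$
gives
$$b\,\beta\leq\bigl(\beta-(N-1)\tau\bigr)(b+N-1).$$
This is equivalent to $(b+N-1)\tau\leq\beta$.
\end{proof}

\section{Boundedness of the first Betti number}\label{s3}

To apply Theorem \ref{ineq}, we need a lower bound for $\tau/B^2$. For a surface
$S$ put $\delta(S)=3e(S)-K_S^2$. Since
$$K_X^2=NK_Y^2+2K_Y\cdot B+R^2,$$
formula (\ref{tau}) gives
\begin{equation}\label{defect}
3\tau-R^2=\delta(X)-N\delta(Y)-K_Y\cdot B .
\end{equation}

\begin{prop}\label{lower}
Under the assumptions of Theorem {\rm \ref{ineq}},
$$2(N+1)\,\tau\geq\frac{B^2}{N-1}+N\,(3\tau-R^2).$$
\end{prop}

\begin{proof}
The inequality can be rewritten as
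\begin{equation}\label{second}
NR^2-(N-2)\tau\geq\frac\beta{N-1}.
\end{equation}
If $N=2$, then $f^*B=2R$ and (\ref{second}) is an equality.

Let $N\geq3$. Write $\|a\|^2=\langle a,a\rangle$ for the form (\ref{form}), and
put
$$P=\sum_i\|R_i\|^2=\frac\beta N-R^2 .$$
In the sums below, $(i,j)$ runs over ordered pairs of distinct indices. Lemmas
\ref{numbers} and \ref{ram} give
$$\sum\|D_{ij}\|^2=\frac\beta{N(N-1)}-\tau+R^2,\qquad
\sum\langle D_{ij},R_i+R_j\rangle=2P .$$
By Lemma \ref{numbers}($iii$), we have $R_1+\dots+R_N=H$, and $H$ lies in the
kernel of the form. Hence $\sum\langle R_i,R_j\rangle=-P$, and so
$$\sum\|R_i+R_j\|^2=2(N-2)P .$$
It follows that
$$0\leq\sum\Bigl\|D_{ij}-\frac{R_i+R_j}{N-2}\Bigr\|^2
=\frac\beta{N(N-1)}-\tau+R^2-\frac{2P}{N-2}.$$
Substituting the value of $P$ and multiplying by $N-2$, we obtain
(\ref{second}).
\end{proof}

We also need the inequality
\begin{equation}\label{bmy}
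\delta(S)\geq\min\{0,\;4-2b_1(S)\},
\end{equation}
which holds for every smooth projective surface $S$. Indeed, a blow-up increases
$\delta$, so we may assume that $S$ is minimal. If $S$ is of general type, then
$\delta(S)\geq0$ is the Bogomolov--Miyaoka--Yau inequality. If $S$ has Kodaira
dimension $0$ or $1$, then $K_S^2=0$ and $e(S)\geq0$. Finally,
$\delta(\PP^2)=0$, and $\delta(S)=4-2b_1(S)$ for a $\PP^1$-bundle over a curve
(see \cite{BHPV} for all these facts).

The next lemma reduces Theorems \ref{main} and \ref{bases} to the case of
surfaces.

\begin{lem}\label{cut}
Let $f:X\to Y$ be a doubly transitive covering, where $n=\dim Y\geq2$, and let
$L$ be a very ample divisor on $Y$. Let $Y_0$ be the intersection of $n-2$
general members of $|L|$, and put $X_0=f^{-1}(Y_0)$. Then
\begin{itemize}
\item[($i$)] $f_0:X_0\to Y_0$ is a doubly transitive covering of the same degree
as $f$;
\item[($ii$)] $b_1(X_0)=b_1(X)$ and $b_1(Y_0)=b_1(Y)$;
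\item[($iii$)] $c(T_{X_0})\,c(f_0^*T_{Y_0})^{-1}$ is the restriction of
$c(T_X)\,c(f^*T_Y)^{-1}$, and the branch divisor of $f_0$ is $B|_{Y_0}$.
\end{itemize}
\end{lem}

\begin{proof}
Statement ($i$) follows from Bertini's theorems, applied to $X$ and to the
non-diagonal component of $X\times_YX$. Statement ($ii$) follows from the
Lefschetz hyperplane theorem, since $f^*L$ is ample. Statement ($iii$) holds
because $df$ identifies the normal bundle of $X_0$ with the pull-back of the
normal bundle of $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cut}, we may assume that $n=2$. Since $\PP^2$ is simply connected,
$m=\deg B$ is positive. The preimage of a general line is a smooth connected
ample curve, and its genus $g$ satisfies $2g-2=m-2N$. By the Lefschetz theorem,
$b_1(X)\leq2g\leq m$. So (\ref{bmy}) gives $\delta(X)\geq-2m$, and by
(\ref{defect}),
$$3\tau-R^2=\delta(X)+3m>0 .$$
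Proposition \ref{lower} now gives
\begin{equation}\label{taupos}
\tau>\frac{m^2}{2(N^2-1)} .
\end{equation}
By Theorem \ref{ineq}, $b_1(X)+N-1<2(N^2-1)$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bases}]
We use the notation of Lemma \ref{cut}. Let $R_0$, $B_0$ and $\tau_0$ be the
invariants of $f_0$, and put $b=b_1(X)-b_1(Y)$.

($i$) If $B=0$, then $X$ is an abelian variety and $b=0$. Otherwise $B$ is
ample, since $Y$ is simple, and so $B_0^2>0$. The variety $X$ contains no
rational curves. Hence $K_X$ is nef. By Miyaoka's theorem \cite{Mi}, on a smooth
projective $n$-fold with nef canonical class, the class $3c_2-c_1^2$ has
non-negative product with any $n-2$ ample divisors. Since $T_Y$ is trivial, we
get
$$3\tau_0-R_0^2=\bigl(3c_2(X)-c_1(X)^2\bigr)\cdot(f^*L)^{n-2}\geq0 .$$
By Proposition \ref{lower}, $2(N^2-1)\tau_0\geq B_0^2$. Theorem \ref{ineq} then
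gives $b+N-1\leq2(N^2-1)$.

($ii$) The divisor $B$ is numerically equivalent to $sL$ for some rational
$s\geq0$. Thus $B_0^2=s^2L^n$. Fix $L$. Below, $c_1$, $c_2$ and $s_0$ denote
positive constants depending only on $Y$, $L$ and $N$.

Apply the Riemann--Hurwitz formula and the Lefschetz theorem to the preimage of a
general hyperplane section of $Y_0$. This gives
\begin{equation}\label{linear}
b_1(X)\leq c_1(s+1).
\end{equation}
By (\ref{defect}), (\ref{bmy}) and (\ref{linear}), we have
$3\tau_0-R_0^2\geq-c_2(s+1)$. Since $B_0^2$ is quadratic in $s$, Proposition
\ref{lower} shows that
$$\tau_0>\frac{B_0^2}{2N^2-1}\qquad\text{for } s\geq s_0 .$$
For such $s$, Theorem \ref{ineq} gives $b+N-1<2N^2-1$, that is,
$b\leq(N-1)(2N+1)$. For $s<s_0$, the number $b_1(X)$ is bounded by
(\ref{linear}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
A smooth point of $B$ has $N-1$ preimages, and a node or a cusp has $N-2$. The
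curve $R$ is the normalization of $B$, so
$$e(R)=e(B)+\nu=3m-m^2+2\nu+2\kappa .$$
Therefore
$$e(X)=3N-e(B)-\nu-\kappa=3N+m^2-3m-2\nu-3\kappa ,$$
and $\tau=m^2-2\nu-3\kappa$. This number is positive by (\ref{taupos}), and the
inequality follows from Theorem \ref{ineq}. Under the last hypothesis of the
corollary we get $b_1(X)<2$, and $b_1(X)$ is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triple}]
If $G=\Sigma_3$, then $b_1(X)<14$ by Theorem \ref{main}. Otherwise $f$ is a
cyclic Galois covering. Then $f^{-1}(B)$ is an ample curve fixed pointwise by
$G$. The restriction of $H^1(X,\mathbb C)$ to this curve is injective, so $G$
acts trivially on $H^1(X,\mathbb C)$. Hence $b_1(X)=b_1(\PP^2)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{embedded}]
A general linear projection $X\to\PP^2$ is a covering of degree $N$. Its
restriction over a general line is simply branched, so $G=\Sigma_N$. We have
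$\deg B=2(N+g-1)$ and $\tau=e(X)+3N+6g-6$. It remains to apply Theorem
\ref{ineq}.
\end{proof}

\section{Coverings with large first Betti number}\label{s4}

For a covering of the plane with $\deg B=m$, formula (\ref{tau}) reads
$\tau=e(X)-3N+3m$.

\begin{ex}\label{dual}
Let $C$ be a general plane curve of degree $N$. Let $X$ be the surface of pairs
$(p,\ell)$, where $p\in C$ and $\ell$ is a line through $p$. The projection
$(p,\ell)\mapsto\ell$ is the classical generic covering of degree $N$ branched
along the dual curve of $C$. Thus $m=N(N-1)$. Since $X$ is a $\PP^1$-bundle over
$C$, we have
$$b_1(X)=(N-1)(N-2),\qquad e(X)=-2N(N-3),\qquad \tau=N^2 .$$
Both sides of the inequality of Theorem \ref{ineq} are equal to $N^2(N-1)^2$.
\end{ex}

\begin{ex}\label{equal}
For a general projection of a smooth surface of degree $N$ in $\PP^3$, we have
$b_1=0$, $m=N(N-1)$ and $\tau=N^2(N-1)$. So equality holds in Theorem
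\ref{ineq}.

A general abelian surface with a polarization of type $(1,3)$ is a six-sheeted
covering of the plane whose branch divisor is reduced of degree $18$
(see \cite{LS}). Hence $G=\Sigma_6$ and $\tau=36$. Equality holds again, since
$(4+5)\cdot36=18^2$.
\end{ex}

\begin{ex}\label{sym}
Let $C\to\PP^1$ be a simply branched covering of degree three. The genus $g$ of
$C$ can be arbitrary. The induced map
$${\rm Sym}^2C\to{\rm Sym}^2\,\PP^1=\PP^2$$
is a covering of degree nine with $b_1=2g$. Its monodromy group is the wreath
product $\Sigma_3\wr\Sigma_2$ acting on $\{1,2,3\}^2$. This action is primitive,
and it has just two orbits on ordered pairs of distinct points. So Theorem
\ref{main} is false for primitive coverings.

Similarly, the coverings $C\times\PP^1\to\PP^1\times\PP^1$ have $G=\Sigma_3$ and
$b_1=2g$. So Theorem \ref{bases}($ii$) is false for Picard number two.
\end{ex}

\begin{que}
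Does every doubly transitive covering of $\PP^2$ of degree $N$ satisfy
$b_1(X)\leq(N-1)(N-2)${\rm ?}
\end{que}

\section{Symplectic generic coverings}\label{s5}

Following \cite{Au}, by a {\it symplectic generic covering} we mean a smooth map
from a closed connected oriented $4$-manifold to $\PP^2$ with the following
properties. In orientation-preserving local complex coordinates it has one of the
forms $(x,y)$, $(x^2,y)$ and $(x^3-xy,y)$. Its ramification surface is mapped
generically one-to-one onto a symplectic curve. The singular points of this curve
are ordinary cusps and transversal double points, positive or negative.

\begin{prop}\label{sympl}
Let $C$ be a closed oriented surface of genus $g\geq1$. There is a four-sheeted
symplectic generic covering $C\times S^2\to\PP^2$ whose branch curve is
irreducible, has degree $2g+6$ and has $6g+6$ cusps.
\end{prop}

\begin{proof}
Give $C$ a complex structure with a double covering $x:C\to\PP^1$. Consider the
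holomorphic map of degree four
$$f_0:C\times\PP^1\to{\rm Sym}^2\,\PP^1=\PP^2,\qquad f_0(p,y)=\{x(p),y\}.$$
It is ramified along the graph $\Gamma$ of $x$ and along the $2g+2$ curves
$\{w\}\times\PP^1$, where $w$ is a ramification point of $x$. The curve $\Gamma$
covers a conic twice, and the other curves are mapped to tangent lines of this
conic. The total degree is $2g+6$. At every ramification point other than the
points $(w,x(w))$, the map $f_0$ has the local form $(x^2,y)$.

Near $(w,x(w))$ choose coordinates such that $x=z^2$, and put $u=z^2+y$. Then
$f_0(u,z)=(u,\,uz^2-z^4)$. Fix a small $\eta>0$. Let $\chi_1(u)$ be a cut-off
function equal to $1$ for $|u|\leq\eta^2/2$ and to $0$ for $|u|\geq\eta^2$. Let
$\chi_2(z)$ be a cut-off function equal to $1$ for $|z|\leq\eta$ and to $0$ for
$|z|\geq2\eta$. For a sufficiently small $\varepsilon>0$, replace $f_0$ by
$$f(u,z)=\bigl(u,\;uz^2-z^4+\varepsilon\chi_1(u)\chi_2(z)\,z\bigr).$$

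On the set $|u|\leq\eta^2$, $\eta\leq|z|\leq2\eta$, the map $f_0$ is a local
diffeomorphism, and hence so is $f$. For $|z|<\eta$, the map $f$ is holomorphic
in $z$, and its critical set is given by
$$2uz-4z^3+\varepsilon\chi_1(u)=0 .$$
For $|u|\geq\eta^2/2$ the roots $z$ are simple. By the Morse lemma with
parameters, $f$ has the form $(x^2,y)$ there, and its branch curve is $C^1$-close
to that of $f_0$. For $|u|<\eta^2/2$ the map $f$ is holomorphic, and its critical
curve is a smoothing of the node $z(u-2z^2)=0$. On this curve there are three
points of the form $(x^3-xy,y)$, given by $8z^3=-\varepsilon$, $u=6z^2$. They have
distinct images, and all other critical points have the form $(x^2,y)$.

After this change at all $2g+2$ points, the ramification surface $R$ is smooth
and connected. Its image is symplectic and has $6g+6$ cusps.

It remains to put the branches of $f(R)$ in general position. Near a small disc
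in $R$ containing no cusp, we can compose $f$ with a diffeomorphism of $\PP^2$
which is close to the identity, and equal to it near the image of the boundary of
the disc. The result can be joined to $f$ by a cut-off away from $R$, where $f$
is a local diffeomorphism. These changes preserve the local forms. If they are
small, they also keep the branch curve symplectic. By the transversality theorem,
finitely many of them make all multiple points of $f|_R$ transversal double
points distinct from the cusps.
\end{proof}

These coverings have $G=\Sigma_4$ and $b_1=2g$, and formula (\ref{tau}) gives
$\tau=2g+10$. The inequality of Theorem \ref{ineq} becomes
$(2g+3)(2g+10)\leq(2g+6)^2$, that is, $g\leq3$. So for $g\geq4$ they are not
smoothly equivalent to algebraic coverings. The construction does not exclude
negative nodes, which leads to the following question.

\begin{que}
Is the first Betti number of an $N$-sheeted symplectic generic covering of
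$\PP^2$ bounded in terms of $N$ if all nodes of its branch curve are
positive{\rm ?}
\end{que}

\end{document}
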